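\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\CP}{\CC\PP}
\newcommand{\cC}{\mathcal C}
\newcommand{\ba}{\mathbf a}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\title{Almost complex structures on manifolds with a complex projective summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For $d\geq 3$, the connected sum of an arbitrary closed oriented $2d$-manifold with a single copy of $\CP^d$ is almost complex if and only if it is stably almost complex and, for even $d$, satisfies Hirzebruch's congruence. We prove this, more generally, for every closed smooth manifold with the integral cohomology ring of such a connected sum.
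\end{abstract}

\section{Introduction}

Manifolds are assumed to be smooth, closed, connected and oriented, and $X_0$ stands for the manifold $X$ with an open disk removed. An \emph{almost complex structure} on a $2d$-manifold $X$ is a complex structure on $TX$ which induces the orientation. A \emph{stable almost complex structure} is a class $E\in\widetilde K(X)$ which the real reduction $r\colon \widetilde K(X)\to\widetilde{KO}(X)$ sends to $TX-2d$. The same definition applies to $X_0$.

If $d=2n$ and $X$ is almost complex, then by a theorem of Hirzebruch \cite[p.\ 777]{Hi} its Euler characteristic and signature are related by
\begin{equation}\label{E:Hirz}
\chi(X)\equiv(-1)^n\sigma(X) \pmod 4 .
\end{equation}
Goertsches and Konstantis \cite{GK} proved that $m\#\CP^{2n}$ is almost complex exactly when $m$ is odd, which is exactly when \eqref{E:Hirz} holds. We show that one projective summand already makes \eqref{E:Hirz} the only unstable obstruction, whatever the rest of the manifold is. Moreover, the summand only needs to be present in cohomology. Call $x\in H^2(X;\ZZ)$ a \emph{projective class} if
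\begin{equation}\label{E:proj}
\langle x^d,[X]\rangle=\pm1\qquad\text{and}\qquad x\cdot H^{2j}(X;\QQ)=\QQ\, x^{j+1}\quad\text{for all } j\geq 0 .
\end{equation}
Such a class exists whenever $X$ has the integral cohomology ring of $M\#\CP^d$ or of $M\#\overline{\CP^d}$ for some $2d$-manifold $M$.

\begin{thm}\label{T:main}
Let $d\geq3$ and let $X$ be a $2d$-manifold with a projective class. Then $X$ admits an almost complex structure if and only if $X_0$ admits a stable almost complex structure and, in case $d=2n$, the congruence \eqref{E:Hirz} holds. If these conditions are met and $d\neq4$, the almost complex structures on $X$ realize infinitely many values of the Chern number $c_1^d$.
\end{thm}

\begin{cor}\label{C:sum}
Let $M$ be any $2d$-manifold, $d\geq 3$, and let $X$ be the connected sum of $M$ with $m$ copies of $\CP^d$ and $l$ copies of $\overline{\CP^d}$, where $m+l\geq1$. Then $X$ is almost complex if and only if $M_0$ is stably almost complex and, in case $d=2n$,
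\[
\chi(M)-(-1)^n\sigma(M)\equiv 2m \pmod 4 .
\]
In particular, if $M$ is stably almost complex, then $M\#\CP^d$ is almost complex for odd $d$, and exactly one of $M\#\CP^d$ and $M\#\overline{\CP^d}$ is almost complex for even $d$.
\end{cor}

\begin{cor}\label{C:ring}
Let $n\geq2$ and $m\geq 1$. A manifold with the integral cohomology ring of $m\#\CP^{2n}$ is almost complex, for one of its orientations, if and only if $m$ is odd.
\end{cor}

Theorem \ref{T:main} is false for $d=2$, and it is false if one keeps only the first condition in \eqref{E:proj}; see Remark \ref{R:low} and Proposition \ref{P:example}. We make no claim about integrability.

The case $M=S^{4n}$, $l=0$ of Corollary \ref{C:sum} is the theorem of \cite{GK} for $n\geq2$. The closest later result is due to Yang \cite{Ya}. He showed that a connected sum of $\alpha$ almost complex $4n$-manifolds becomes almost complex after adding $\alpha-1$ copies of $\CP^{2n}$, and he settled the case $M=S^{4n}$ for all $l$. Corollary \ref{C:sum} replaces the $\alpha-1$ copies by a single, suitably oriented one, and it requires the other summands to be only stably almost complex. Without a projective summand the obstructions are much stronger: for odd $d$, the manifold $\alpha\#(S^d\times S^d)$ can be almost complex only if $\alpha\equiv1$ modulo $(d-1)!/2$, see Albanese and Milivojevi\'c \cite{AM}. General existence criteria are available in low dimensions \cite{He,MG}. Homotopy complex projective spaces were treated by Libgober and Wood \cite{LW} for $d=4$ and by Mills \cite{Mi} for $d\leq6$.

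As in \cite{GK}, the proof rests on the following criterion of Sutherland \cite[Theorem 1.1]{Su} and E.\ Thomas \cite[Theorem 1.7]{ET}.

\begin{thm}\label{T:ST}
A stable almost complex structure $E$ on a $2d$-manifold $X$ is the class of an almost complex structure if and only if $\langle c_d(E),[X]\rangle=\chi(X)$.
\end{thm}

Following A.\ Thomas \cite{AT} and \cite{GK}, we vary $E$ by multiples of $L^k-L^{-k}$, where $c_1(L)=x$. Theorem \ref{T:ST} then turns into a Diophantine equation. In Section \ref{S:stable} we set up this equation and solve it over the $p$-adic integers for every prime $p$. In Section \ref{S:acs} we pass to an integral solution and prove the results above.

\section{Stable almost complex structures on manifolds with a projective class}\label{S:stable}

We begin with two lemmas whose arguments are standard. For $\CP^d$ the first one can be found in \cite[Proposition 2.1]{Mi}.

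\begin{lem}\label{L:onto}
If a manifold $Y$ has the integral cohomology ring of $m\#\CP^d$, $m\geq1$, then $r\colon\widetilde K(Y)\to\widetilde{KO}(Y)$ is surjective.
\end{lem}

\begin{proof}
By the exact Bott sequence $\widetilde K(Y)\to\widetilde{KO}(Y)\to\widetilde{KO}{}^{-1}(Y)$ it suffices to show that the last group vanishes. In the Atiyah--Hirzebruch spectral sequence only the groups $H^{8k}(Y;\ZZ/2)$, $k\geq1$, contribute to it. The differential $d_2$ into such a group is $Sq^2\colon H^{8k-2}(Y;\ZZ)\to H^{8k}(Y;\ZZ/2)$, see \cite{Fu}. It is onto, since $Sq^2x_j^{4k-1}=x_j^{4k}$ for the standard generators $x_1,\dots,x_m$ of $H^2(Y;\ZZ)$.
\end{proof}

\begin{lem}\label{L:stable}
Let $X$ be a $2d$-manifold.
\begin{enumerate}[label=(\alph*)]
\item If $X$ has a projective class and $X_0$ is stably almost complex, then so is $X$.
\item If $E$ is a stable almost complex structure on $X$, then $\langle c_d(E),[X]\rangle$ is congruent to $\chi(X)$ modulo $2$ and, for $d=2n$, to $(-1)^n\sigma(X)$ modulo $4$.
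\end{enumerate}
\end{lem}

\begin{proof}
(a) As $\widetilde K^1(S^{2d})=0$, the structure on $X_0$ extends to a class $E\in\widetilde K(X)$. The difference $TX-2d-r(E)$ is pulled back along the collapsing map $X\to S^{2d}$. The projective class defines a map $X\to\CP^d$ of degree $\pm1$, and by Hopf's theorem the collapsing map factors through it up to homotopy. By Lemma \ref{L:onto} the difference lies in the image of $r$.

(b) The first congruence holds because $c_d(E)$ reduces to $w_{2d}(X)$. For the second we repeat Hirzebruch's argument. By \cite{AH},
\begin{equation}\label{E:RR}
\langle\ch(F)\td(E),[X]\rangle\in\ZZ\qquad\text{for all }F\in K(X).
\end{equation}
Represent $E$ by a bundle $E'$ of rank $d$, and let $\chi^j$ be the integer \eqref{E:RR} for $F=\Lambda^j\overline{E'}$. The formal properties of the $\chi_y$-genus and the signature theorem \cite{HiT} give $\chi^j=\chi^{2n-j}$, $\sum(-1)^j\chi^j=\langle c_d(E),[X]\rangle$ and $\sum\chi^j=\sigma(X)$. Hence $\langle c_d(E),[X]\rangle-(-1)^n\sigma(X)$ is $\pm2$ times the sum of the $\chi^j$ with $j-n$ odd, and these terms occur in equal pairs.
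\end{proof}

From now on let $d\geq3$, let $x$ be a projective class on $X$, let $L$ be the line bundle with $c_1(L)=x$, and fix a stable almost complex structure $E$. We also use $x$ as a formal variable. The coefficient of $x^j$ in a power series $f$ is written $f_j$ or $[x^j]f$.

\begin{prop}\label{P:gamma}
There is a finite product $\gamma=\prod_{k\in\ZZ}(1+kx)^{a_k}$ with $a_k\in\ZZ$ such that $x\,c(E)=x\,\gamma$ in $H^*(X;\QQ)$. For every prime $p$, the sum $N_p=\sum_{p\nmid k}a_k$ satisfies
\begin{equation}\label{E:Wu}
N_p\equiv d+1 \pmod{p^{s+1}}\qquad\text{whenever } s\geq 0\text{ and } p^s(p-1)<d .
\end{equation}
\end{prop}

\begin{proof}
By \eqref{E:proj}, the rule $xy=x\phi(y)$ defines a homomorphism of graded rings $\phi\colon H^{\mathrm{even}}(X;\QQ)\to\QQ[x]/\langle x^d\rangle$. Write $\phi(\ch E)=\sum_{j=1}^{d-1}b_j(e^x-1)^j$ with $b_j\in\QQ$. For $1\leq i<d$, apply \eqref{E:RR} to $F=E\cdot(L-1)^{d-i}$. The resulting integer is $\pm b_i$ plus a linear combination of $b_1,\dots,b_{i-1}$, whose coefficients are integers by \eqref{E:RR} again. So all $b_j$ are integers, and $\phi(\ch E)=\sum a_k(e^{kx}-1)$ with $a_k\in\ZZ$. Thus $E$ and $\sum a_k(L^k-1)$ have the same Chern classes after applying $\phi$. This is the first claim.

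Let $\mathcal P$ be the total Steenrod power modulo $p$, or the total square if $p=2$. Let $\omega=\prod(1+z_i^{p-1})$, where the $z_i$ are the Chern roots of $E$. Wu's theorem \cite[\S11 and \S19]{MS} says that $\omega=\mathcal P(v)$ modulo $p$, where $v$ is defined by $\langle vy,[X]\rangle=\langle\mathcal P(y),[X]\rangle$ for all $y$. Therefore
\[
\langle\mathcal P(y)\,\omega^{-1},[X]\rangle=\langle \mathcal P(yv^{-1}),[X]\rangle=\langle y,[X]\rangle .
\]
Take $y=x^i$ with $i=d-p^s(p-1)\geq1$. Since $\mathcal P(y)=x^i(1+x^{p-1})^i$ and $\phi(\omega)\equiv(1+x^{p-1})^{N_p}$, we obtain $\binom{i-N_p}{p^s}\equiv0$ modulo $p$. By induction on $s$ we may write $d+1-N_p=p^sw$ with $w\in\ZZ$. Then $i-N_p=p^s(w-p)+(p^s-1)$, so by Lucas' theorem the binomial coefficient is congruent to $w$. Hence $p$ divides $w$.
\end{proof}

Let $G\subset1+x\ZZ[[x]]$ be the multiplicative group generated by the series
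\[
q_k=\frac{1+kx}{1-kx},\qquad k\in\ZZ,
\]
and put $\cC=\gamma G$. For $g=\prod q_k^{n_k}$, the class $E_g=E+\sum n_k(L^k-L^{-k})$ is a stable almost complex structure with total Chern class $c(E)g$. As $g-1$ is divisible by $x$, we get
\begin{equation}\label{E:top}
\langle c_d(E_g),[X]\rangle=\langle c_d(E),[X]\rangle+\big([x^d]\gamma g-\gamma_d\big)\langle x^d,[X]\rangle .
\end{equation}
Call an integer $\nu$ \emph{admissible} if $\nu-\gamma_d$ is divisible by $2$ for odd $d$, and by $4$ for even $d$. Our aim is to find, for each admissible $\nu$, a series $c\in\cC$ with $c_d=\nu$.

For odd $j\geq1$ put $g_j=\prod_{k=1}^jq_k^{(-1)^{j-k}\binom jk}\in G$. Since $\log q_k=2\sum_{i\text{ odd}}k^ix^i/i$,
\begin{equation}\label{E:gj}
g_j=\exp\big(2(j-1)!\,x^j+\text{terms of higher odd degree}\big).
\end{equation}
Let $\ZZ_p$ denote the $p$-adic integers and $\cC_p$ the closure of $\cC$ in $\ZZ_p[[x]]$ under coefficientwise convergence. It is stable under multiplication by $q_k$ for $k\in\ZZ_p$, and by $g^t=\sum_i\binom ti(g-1)^i$ for $g\in G$ and $t\in\ZZ_p$. We say that $\nu$ is \emph{attained at $p$} if $c_d=\nu$ for some $c\in\cC_p$. Solutions modulo $p$ can be lifted in two ways.

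\begin{lem}\label{L:lift}
Let $p$ be a prime, $c\in\cC$ and $\nu\in\ZZ$. Then $\nu$ is attained at $p$ in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item We have $\nu\in c_d+2p\ZZ_p$, and $c\equiv(1+x)^{d+1-a}(1-x)^a$ modulo $\langle p,x^d\rangle$ for some $1\leq a\leq d$.
\item The prime $p$ is odd, and for some $j>d/p$ and some $h\in G$ with $h\equiv1$ modulo $\langle p,x^j\rangle$ the polynomial
\[
\sum_{i=0}^{p-1}\binom ti\,[x^d]\,c\,(h-1)^i-\nu\ \in\ \FF_p[t]
\]
has a simple root in $\FF_p$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The polynomial $f(k)=\frac12\big([x^d]\,cq_1^{-1}q_k-c_d\big)$ has integer coefficients, vanishes at $k=1$, and
\[
f'(1)=[x^d]\frac{x\,c}{1-x^2}\equiv[x^{d-1}](1+x)^{d-a}(1-x)^{a-1}=\pm1\pmod p .
\]
By Hensel's lemma, $f$ takes every value in $p\ZZ_p$ on $\ZZ_p$.

(b) Work modulo $x^{d+1}$ and write $h-1=p\alpha+\beta$ with $\beta\in\langle x^j\rangle$, so that $\beta^p=0$. For $i\geq p$,
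\[
\frac{(h-1)^i}{i!}=\sum_{k=0}^{p-1}\frac{\beta^k}{k!}\,\frac{(p\alpha)^{i-k}}{(i-k)!}
\]
has coefficients in $p\ZZ_p$. So $[x^d]\,ch^t-\nu$ lies in $\ZZ_p[t]$ and reduces to the polynomial in the statement. Hensel's lemma applies again.
\end{proof}

The next lemma supplies most of the solutions modulo $p$ that we need. We give a variable $t_j$ the \emph{weight} $j$. The weight of a polynomial is the largest weight of its monomials.

\begin{lem}\label{L:poly}
Let $p\geq5$ be a prime and $0\leq\rho<p$, with $\rho\leq1$ if $p=5$. Let $\Phi\in\FF_p[t_1,t_3,\dots,t_p]$ have weight $2p+\rho$ and degree less than $p$ in each variable. Suppose that every monomial of weight $2p+\rho$ with exponents less than $p$ occurs in $\Phi$. Then $\Phi$ has a zero over $\FF_p$ at which $\partial\Phi/\partial t_j\neq0$ for some $j\geq3$.
\end{lem}

\begin{proof}
We use repeatedly that a nonzero polynomial of degree less than $p$ in each variable takes a nonzero value over $\FF_p$. Write $\Phi=At_p^2+Bt_p+C$ with $A,B,C$ independent of $t_p$. Then $A$ has weight $\rho$ and $B$ has weight $p+\rho$. In the first three cases we find a point with $A=0$ and $B\neq0$, which suffices.

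\emph{Case 1: $\rho\leq p-3$ and $\rho\neq0,2$.} Let $j$ be the largest odd number with $j\leq\rho$. Then $A$ involves only $t_1,\dots,t_j$ and is linear in $t_j$. The coefficient of $t_j$ in $A$ and the coefficient of $t_{j+2}t_{p-2}$ in $B$ are polynomials in $t_1$ of degree exactly $\rho-j\leq1$. If $\rho$ is odd, they are nonzero constants. If $\rho$ is even, then $j\geq3$ and we fix $t_1$ so that both are nonzero. We can now choose values of $t_1,\dots,t_j$ for which $A=0$ and $B$ is a nonzero polynomial in the remaining variables.

\emph{Case 2: $\rho=p-2$, $p\geq7$.} Set $t_1=0$. Then $A=0$ is equivalent to $t_{p-2}=\psi(t_3,\dots,t_{p-4})$ with $\psi$ of weight at most $p-2$. No monomial has weight $1$ or $2$ any more. So the part of $\psi$ of weight $p-2$ does not involve $t_{p-4}$, and no monomial of weight $2p-2$ is divisible by $t_{p-4}^2t_{p-2}$, as the quotient would have weight $8-p$. Consequently, substituting $\psi$ for $t_{p-2}$ in $B$ does not change the nonzero coefficient of $t_3^2t_{p-4}^2$. The resulting polynomial has weight less than $3p$, hence degree less than $p$, and it takes a nonzero value.

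\emph{Case 3: $\rho=p-1$, $p\geq7$.} Fix $t_1$ so that the coefficient of $t_{p-2}$ in $A$ is nonzero. Then $A=0$ is equivalent to $t_{p-2}=\psi(t_3,\dots,t_{p-4})$, where $\psi$ contains $t_3t_{p-4}$ and has weight exactly $p-1$. We have $B=B_2t_{p-2}^2+B_1t_{p-2}+B_0$, where $B_2$ has weight exactly $3$, and $B_1$ and $B_0$ have weights at most $p+1$ and $2p-1$. So $B_2\psi^2+B_1\psi+B_0$ has weight exactly $2p+1<3p$, and it takes a nonzero value.

\emph{Case 4: $\rho\in\{0,2\}$, $p>\rho+6$.} Here $\Phi$ has total degree two in $t_{p-2},t_p$. The coefficient of $t_{p-2}^2$ has weight $\rho+4$. It is of the form $Ut_{\rho+3}+U'$, where $U$ is a polynomial of degree one in $t_1$ and $U'$ involves only $t_1,\dots,t_{\rho+1}$. The coefficient $V$ of $t_{p-2}t_p$ has weight $\rho+2$, so it also involves only these variables. As $UV$ is nonzero of degree at most $\rho+3<p$, we can fix them so that $UV\neq0$. Choose $t_{\rho+3}$ with $Ut_{\rho+3}+U'=0$, and fix all other variables except $t_{p-2},t_p$. Now $\Phi$ is linear in $t_{p-2}$, with nonzero slope for a suitable $t_p$.

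\emph{Case 5: $(p,\rho)=(5,0)$ or $(7,2)$.} The coefficients of $t_p^2$ and $t_{p-2}^3$ are polynomials in $t_1$ of degrees $\rho$ and $1$, and $t_{p-2}^2t_p$ does not occur. Fix the variables other than $t_{p-2},t_p$ so that both coefficients are nonzero. After completing the square, $\Phi=0$ reads $y^2=f(t_{p-2})$ with $f$ of degree three. This curve has one point at infinity. If it is smooth, it has at least $p+1-2\sqrt p>1$ points over $\FF_p$ by Hasse's bound. If it is singular, it has at least $p-1$ nonsingular points over $\FF_p$; see \cite[Chapters III and V]{Si}. In either case there is a nonsingular affine point.
\end{proof}

\begin{prop}\label{P:local}
Every admissible integer $\nu$ is attained at every prime $p$.
\end{prop}

\begin{proof}
\emph{Step 1: $p=2$.} By \eqref{E:Wu}, $N_2\equiv d+1$ modulo a power of $2$ which is at least $d$. Since $q_k\equiv1$ modulo $2$, every $c\in\cC$ satisfies
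\begin{equation}\label{E:mod2}
c\equiv(1+x)^{d+1}\bmod\langle2,x^d\rangle,\qquad [x^d]\,cq_1-c_d=2\,[x^{d-1}]\frac c{1-x}\equiv2d \pmod 4 .
\end{equation}
So Lemma \ref{L:lift}(a) applies, with $a=1$, to $\gamma$ or to $\gamma q_1$.

For the rest of the proof let $p$ be odd, and let $P$ be the power of $p$ with $P\leq d<pP$. We note that
\begin{equation}\label{E:span}
\text{if } f\not\equiv0\bmod\langle p,x^{d+1}\rangle,\text{ then }[x^d]\,cf\not\equiv0\bmod p\text{ for some }c\in\cC .
\end{equation}
Indeed, if $f$ has order $i$ modulo $p$, then $[x^d]\,\gamma(q_1-1)^{d-i}f\not\equiv0$, and $\gamma(q_1-1)^{d-i}$ is an integral linear combination of elements of $\cC$.

\emph{Step 2: $d<2P$ or $d\geq3P$.} Let $j$ be the largest odd number with $jP\leq d$. Then $j<p$ and $2jP>d$. For $h=g_j^P\equiv g_j(x^P)$, the series $h-1$ has order exactly $jP$ modulo $p$. The polynomial in Lemma \ref{L:lift}(b) is therefore $c_d-\nu+t\,[x^d]\,c(h-1)$. By \eqref{E:span} its slope is nonzero for a suitable $c$.

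It remains to treat $2P\leq d<3P$. Here $P\geq p$, because $d\geq3$.

\emph{Step 3: $p=3$.} Multiplying $\gamma$ by a power of $q_1$ gives $c\in\cC$ with $c\equiv(1+x)^{N_3}$ modulo $3$. If $d>2P$, then $N_3\equiv d+1$ modulo $3P$ by \eqref{E:Wu}, and so $c\equiv(1+x)^{d+1}$ modulo $\langle3,x^d\rangle$. If $d=2P$, then \eqref{E:Wu} gives $N_3\equiv d+1+2jP$ modulo $3P$ for some $j$. Modulo $\langle3,x^d\rangle$ we then have
\[
cq_1^{-jP}\equiv(1+x)^{d+1}(1-x^2)^{jP}\equiv(1+x)^{d+1},
\]
and we replace $c$ by this series. In both cases $c\equiv(1+x)^{d+1}+\kappa x^d$ modulo $\langle 3,x^{d+1}\rangle$ for some $\kappa$. For $a=2,4,6$ we have $a\leq d$ and $[x^d]\,cq_1^{-a}\equiv d+1-2a+\kappa$. These numbers cover all residues modulo $3$, so Lemma \ref{L:lift}(a) applies to one of the series $cq_1^{-a}$.

\emph{Step 4: $p\geq5$.} Put $Q=P/p$ and write $d=eQ+\delta$ with $0\leq\delta<Q$. Then $e=2p+\rho$ with $0\leq\rho<p$. We use the Cartier operator
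\[
c\longmapsto\tilde c=\sum_{j\geq0}c_{\delta+jQ}\,x^j\in\FF_p[[x]] .
\]
It sends $c\cdot f(x^Q)$ to $\tilde cf$, and $\tilde c_e\equiv c_d$. Since $g^Q\equiv g(x^Q)$, the image $\tilde\cC$ of $\cC$ is stable under multiplication by $G$. As $3Q>d/p$, Lemma \ref{L:lift}(b) applied to $h^Q$ reduces our task to the following: find $w\in\tilde\cC$ and $h\in G$, with $h\equiv1$ modulo $\langle p,x^3\rangle$, such that
\begin{equation}\label{E:red}
\sum_{i=0}^{p-1}\binom ti\,[x^e]\,w\,(h-1)^i-\nu
\end{equation}
has a simple root in $\FF_p$.

By \eqref{E:span} with $f=x^{d-\delta}$, there is $w\in\tilde\cC$ with $w_0\neq0$. Consider
\[
\Phi(t_1,t_3,\dots,t_p)=[x^e]\Bigg(w\prod_{j=1,3,\dots,p}\ \sum_{i=0}^{p-1}\binom{t_j}i(g_j-1)^i\Bigg)-\nu .
\]
By \eqref{E:gj} it has weight at most $e$, and a monomial $\prod t_j^{i_j}$ of weight $e$ with all $i_j<p$ has the nonzero coefficient $w_0\prod(2(j-1)!)^{i_j}/i_j!$. If we give all variables except $t_j$ integer values in $[0,p)$, then $\Phi$ becomes the polynomial \eqref{E:red} for $w\prod_{k\neq j}g_k^{t_k}$ and $h=g_j$. So Lemma \ref{L:poly} completes the proof unless $p=5$ and $\rho\geq2$.

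\emph{Step 5: $p=5$ and $\rho\in\{2,3,4\}$.} For $\ba=(i,i',j,j')\in\ZZ^4$ put
\[
u^\ba=(1+x)^{i}(1-x)^{i'}(1+2x)^{j}(1-2x)^{j'}\in\FF_5[[x]].
\]
We call $(i+i',j+j')$ the \emph{type} of $\ba$ and write $|\ba|$ for the sum of the four entries. Two such series of the same type differ by a factor from $G$. By \eqref{E:Wu}, $\gamma$ reduces to some $u^{\ba}$ with $|\ba|=N_5\equiv d+1$ modulo $5Q$.

We claim that $\tilde\cC$ contains a series $\alpha u^{\mathbf b}$ with $\alpha\in\FF_5^\times$ and $|\mathbf b|\equiv\rho$ or $\rho+1$ modulo $5$. For $Q=1$ take $\gamma$. For $Q>1$ choose $b_1,b_2\geq1$ with $b_1+b_2=Q+\delta+1$ such that $(b_1,b_2)$ is congruent modulo $Q$ to the type of $\gamma$. Consider the polynomials
\[
v^{ij}=u^{(i,\,b_1-i,\,j,\,b_2-j)},\qquad0\leq i\leq b_1,\quad0\leq j\leq b_2,
\]
and let $\alpha_{ij}$ and $\beta_{ij}$ be their coefficients of $x^\delta$ and $x^{Q+\delta}$. The $v^{ij}$ span all polynomials of degree at most $b_1+b_2$, so the $\alpha_{ij}$ are not all zero. The identity $q_1q_2+3q_1-3q_2-1=0$ gives
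\[
\alpha_{i+1,j+1}+3\alpha_{i+1,j}-3\alpha_{i,j+1}-\alpha_{ij}=0 .
\]
Hence $\alpha_{ij}\neq0$ at two or more corners of some unit square of indices. On the other hand, $\beta_{ij}$ is the second highest coefficient of $v^{ij}$, so it is a unit times $(2i-b_1)+(2j-b_2)/2$. This vanishes at no more than one corner of a unit square. Thus $\alpha_{ij}\beta_{ij}\neq0$ for some $i,j$. Modulo $5$, the set $\cC$ contains $v^{ij}\cdot u^{\mathbf b'}(x^Q)$ for some $\mathbf b'$ with
\[
|\mathbf b'|=(N_5-Q-\delta-1)/Q\equiv e-1\pmod 5 .
\]
Its image $(\alpha_{ij}+\beta_{ij}x)u^{\mathbf b'}$ in $\tilde\cC$ has the claimed form, with $|\mathbf b|\equiv e\equiv\rho$.

If the type of $\ba$ is congruent to that of $\mathbf b$ modulo $5$, it follows that $\tilde\cC$ contains $\alpha w$ with $w=u^\ba\,W(x^5)$, where $W\in1+x\FF_5[[x]]$ depends only on the two types. For $\alpha w$ and $h=q_1^5$, the polynomial \eqref{E:red} is
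\begin{equation}\label{E:quad}
\alpha\big(2w_\rho\,t^2+2w_{\rho+5}\,t+w_{\rho+10}\big)-\nu .
\end{equation}
It has a simple root if $u^\ba_\rho=0$ and $u^\ba_{\rho+5}\neq0$. The substitution $x\mapsto2x$ preserves this condition and interchanges the two entries of the type. Up to this symmetry there are six types modulo $5$ to consider for each $\rho$. In the following table $u^\ba_\rho=0$ throughout.
\[
\begin{array}{ccc|ccc|ccc}
\multicolumn{3}{c|}{\rho=2}&\multicolumn{3}{c|}{\rho=3}&\multicolumn{3}{c}{\rho=4}\\
\text{type}&\ba&u^\ba_7&\text{type}&\ba&u^\ba_8&\text{type}&\ba&u^\ba_9\\ \hline
(1,1)&(2,4,1,0)&2&(4,4)&(2,2,2,2)&1&(2,2)&(4,3,1,1)&4\\
(4,3)&(3,1,2,1)&3&(3,0)&(4,4,0,0)&1&(4,0)&(3,1,1,4)&3\\
(4,4)&(0,4,3,1)&3&(2,1)&(1,1,3,3)&4&(1,3)&(4,2,0,3)&2\\
(2,1)&(1,1,4,2)&1&(2,2)&(4,3,4,3)&3&(0,0)&(1,4,1,4)&1\\
&&&(0,4)&(3,2,2,2)&1&(3,2)&(4,4,0,2)&1\\
&&&(3,1)&(4,4,3,3)&3&(1,4)&(4,2,3,1)&2
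\end{array}
\]
This leaves $\rho=2$ with the types $(2,0)$ and $(3,0)$. Put $\Delta(u)=u_7^2-2u_2u_{12}$. Expanding gives
\[
\begin{array}{ccc|ccc}
\ba&(u^\ba_2,u^\ba_7,u^\ba_{12})&\Delta&\ba&(u^\ba_2,u^\ba_7,u^\ba_{12})&\Delta\\ \hline
(3,-1,-2,2)&(2,0,1)&1&(2,1,0,0)&(4,0,0)&0\\
(4,-2,0,0)&(2,1,1)&2&(3,0,2,-2)&(4,3,1)&1\\
(2,0,1,-1)&(2,1,2)&3&(0,3,1,-1)&(4,2,4)&2
\end{array}
\]
The discriminant of \eqref{E:quad} is $4\alpha^2$ times
\[
\Delta(u^\ba)+(W_1^2-2W_2)(u^\ba_2)^2+2u^\ba_2\,\nu/\alpha .
\]
In each half of the last table $W$ and $u_2^\ba$ are constant, so this expression takes three consecutive values in $\FF_5$. The same is true for the interchanged types, since $x\mapsto2x$ changes the signs of $u_2$ and $\Delta$. Among three consecutive residues one is $\pm1$, which is a nonzero square. So \eqref{E:quad} has a simple root for one of the three choices of $\ba$.
\end{proof}

\section{Almost complex structures on manifolds with a projective class}\label{S:acs}

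We keep the notation of Section \ref{S:stable} and assemble the $p$-adic solutions into an integral one.

\begin{prop}\label{P:global}
For every admissible integer $\nu$ there is $c\in\cC$ with $c_d=\nu$. If $d\neq4$, infinitely many values of $c_1$ occur among these series.
\end{prop}

\begin{proof}
By Proposition \ref{P:local} there are series $c^{(p)}\in\cC_p$ with $c^{(p)}_d=\nu$. Let $S$ be a finite set of primes and $K\geq1$. The image of $G$ modulo $\langle p^K,x^{d+1}\rangle$ is a finite $p$-group, so $G$ maps onto the product of these images over $p\in S$. Hence there is $c\in\cC$ with
\begin{equation}\label{E:approx}
c\equiv c^{(p)}\bmod\langle p^K,x^{d+1}\rangle\qquad\text{for all }p\in S .
\end{equation}
There is also a positive integer $R$, with all its prime factors in $S$, such that multiplication by $g^R$ preserves \eqref{E:approx} for every $g\in G$. Taking for $g$ the powers of $q_1$, we see that infinitely many values of $c_1$ are compatible with \eqref{E:approx}.

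Let $d$ be odd. For suitable $S$ and $K$, \eqref{E:approx} implies $c_d\equiv\nu$ modulo $2(d-1)!$. By \eqref{E:gj}, multiplication by a power of $g_d$ achieves $c_d=\nu$ without changing $c_1$.

Let $d$ be even. Multiplication by $g_{d-1}$ fixes $c_1$ and adds $2(d-2)!\,c_1$ to $c_d$. So it is enough to find $c\in\cC$ such that
\begin{equation}\label{E:div}
2(d-2)!\,c_1\quad\text{divides}\quad c_d-\nu .
\end{equation}
If $d=4$, then by \eqref{E:mod2} the coefficient $\gamma_1$ is odd, and multiplication by $q_1$ does not change $c_4$ modulo $4$. Thus \eqref{E:div} holds for the series $c=\gamma q_1^a$ with $c_1=1$.

Now let $d\geq6$. We first arrange that $c_1^{(p)}\neq0$. Suppose that $c_1^{(p)}=0$, and consider the polynomial
\[
F(t_1,t_3,\dots,t_{d-1})=[x^d]\,c^{(p)}g_1^{t_1}g_3^{t_3}\cdots g_{d-1}^{t_{d-1}}
\]
over $\QQ_p$. It has weight $d$ and contains the monomials $t_1t_{d-1}$ and $t_3t_{d-3}$. On the $t_{d-1}$-axis $F$ equals $\nu$, while $\partial F/\partial t_1$ is not constant. By the $p$-adic implicit function theorem, near some integral point of this axis the set $F=\nu$ is the graph of a function $t_1=\psi(t_3,\dots,t_{d-1})$. Since $F(0,t_3,\dots,t_{d-1})$ is a nonconstant polynomial, $\psi$ does not vanish on any open set. This gives a new solution in $\cC_p$ whose linear coefficient is $2t_1\neq0$.

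Let $S$ be the set of primes $p\leq d-2$. Choose $K$ larger than the $p$-adic valuation of $2(d-2)!\,c_1^{(p)}$ for all $p\in S$. Then \eqref{E:approx} implies \eqref{E:div} at the primes in $S$. It remains to achieve $c_d\equiv\nu$ modulo $\lambda$, where $\lambda$ is the largest divisor of $c_1$ without prime factors in $S$.

If $d\geq8$, multiplication by $g_3^{Rt}$ fixes $c_1$ and adds $4Rt$ to $c_3$, so we can make $c_3$ a unit modulo $\lambda$. Since $2(d-3)>d$, multiplication by $g_{d-3}^{Rt}$ then fixes $c_1$ and changes $c_d$ by $2(d-4)!\,Rt\,c_3$ modulo $c_1$. A suitable $t$ gives $c_d\equiv\nu$ modulo $\lambda$.

Finally let $d=6$, so that $S=\{2,3\}$. Multiplication by $g_3^{t}$ fixes $c_1$ and changes $c_6$ by $4tc_3+8t^2$ modulo $c_1$. Suppose that $\lambda$ is a prime. Then some $t\in R\ZZ$ solves our congruence provided that $c_3^2-2c_6+2\nu$ is a square modulo $\lambda$. The series
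\[
c(x)c(-x)=1-\pi_1x^2+\pi_2x^4-\pi_3x^6+\cdots
\]
is the same for all $c\in\cC$. Modulo $\lambda$ we have $\pi_1\equiv-2c_2$, $\pi_2\equiv c_2^2+2c_4$ and $\pi_3\equiv c_3^2-2c_6-2c_2c_4$. Therefore
\[
8(c_3^2-2c_6+2\nu)\equiv D\pmod\lambda,\qquad\text{where } D=\pi_1^3-4\pi_1\pi_2+8\pi_3+16\nu .
\]
So we need $\lambda$ to be a prime modulo which $2D$ is a square. By \eqref{E:mod2}, $c_1$ and $c_2$ are odd. Hence $\pi_1=c_1^2-2c_2\equiv3$ and $D\equiv3$ modulo $4$.

We may assume that $24$ divides $R$. Take any $c$ satisfying \eqref{E:approx} and write $c_1=3^j\lambda_0$ with $\lambda_0$ prime to $6$. By Dirichlet's theorem there are infinitely many primes $\lambda\equiv\lambda_0$ modulo $2R$ which are congruent to $1$ modulo every prime factor of $D$ other than $3$. For each of them, multiplication by a power of $q_1^R$ achieves $c_1=3^j\lambda$. Quadratic reciprocity gives
\[
\Big(\frac{2D}\lambda\Big)=\Big(\frac{-2}\lambda\Big)\Big(\frac{\lambda}{|D|}\Big).
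\]
The last factor is a sign which depends only on $\lambda_0$ modulo $3$. Now $\cC$ is invariant under $x\mapsto-x$, because $\gamma(-x)=\gamma\prod q_k^{-a_k}$. We are therefore free to replace $c^{(2)}(x)$ by $c^{(2)}(-x)$ while keeping $c^{(3)}$. This fixes $\lambda_0$ modulo $3$ and replaces it by $-\lambda_0$ modulo $8$, which changes the sign of $\big(\frac{-2}\lambda\big)$. For one of the two choices, $2D$ is a square modulo all these primes $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
The conditions are necessary by Hirzebruch's theorem. Suppose that they hold. By Lemma \ref{L:stable}(a) there is a stable almost complex structure $E$ on $X$. By Lemma \ref{L:stable}(b) and \eqref{E:Hirz}, the integer
\[
\nu=\gamma_d+\big(\chi(X)-\langle c_d(E),[X]\rangle\big)\langle x^d,[X]\rangle
\]
is admissible. Proposition \ref{P:global} provides $g\in G$ with $[x^d]\gamma g=\nu$. By \eqref{E:top} and Theorem \ref{T:ST}, $E_g$ is the class of an almost complex structure. Its first Chern class is $c_1(E)+\mu x$ with $\mu=[x^1]g$. For $d\neq4$ infinitely many $\mu$ occur, and $\langle(c_1(E)+\mu x)^d,[X]\rangle$ is a polynomial of degree $d$ in $\mu$.
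\end{proof}

\begin{proof}[Proof of Corollaries \ref{C:sum} and \ref{C:ring}]
In Corollary \ref{C:sum}, $X_0$ is the boundary connected sum of $M_0$ and punctured complex projective spaces, so it is homotopy equivalent to their wedge. It is thus stably almost complex if and only if $M_0$ is. For $d=2n$ we have $\chi(X)=\chi(M)+(m+l)(2n-1)$ and $\sigma(X)=\sigma(M)+m-l$, whence
\[
\chi(X)-(-1)^n\sigma(X)\equiv\chi(M)-(-1)^n\sigma(M)-2m\pmod4 .
\]
Theorem \ref{T:main} gives the criterion. The last assertion follows because $\chi(M)\equiv\sigma(M)$ modulo $2$.

A manifold as in Corollary \ref{C:ring} has a projective class, and it is stably almost complex by Lemma \ref{L:onto}. Its Euler characteristic and signature are those of $m\#\CP^{2n}$ or of $m\#\overline{\CP^{2n}}$, depending on the orientation. By the last congruence with $M=S^{4n}$, condition \eqref{E:Hirz} holds exactly when $m$ is odd and the signature is positive.
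\end{proof}

We conclude by showing that the hypotheses of Theorem \ref{T:main} are needed.

\begin{rem}\label{R:low}
The theorem fails for $d=2$. The connected sum of $\CP^2$ with four copies of $S^1\times S^3$ is stably almost complex and has $\chi=-5$ and $\sigma=1$, so \eqref{E:Hirz} holds. An almost complex structure would have $c_1^2=2\chi+3\sigma=-7$, although the intersection form is positive definite. The last assertion of the theorem fails for $d=4$, since only finitely many first Chern classes occur on $\CP^4$ \cite[Theorem 7.1]{LW}.
\end{rem}

\begin{prop}\label{P:example}
There is a simply connected, stably almost complex $10$-manifold which has a map of degree one to $\CP^5$ and is not almost complex for either orientation.
\end{prop}

\begin{proof}
Let $V$ be the quaternionic Hopf bundle over $S^4$, viewed as a complex bundle of rank two. Then $\ch V=2+u$ for a generator $u$ of $H^4(S^4;\ZZ)$. Let $Y=\PP(V\oplus\CC^2)$, let $L$ be the dual of its tautological line bundle, and put $x=c_1(L)$. Then
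\[
H^*(Y;\ZZ)=\ZZ[x,u]/\langle u^2,\ x^4-ux^2\rangle ,
\]
and $x^5=ux^3$ generates the top group. We take $X=Y\#(S^5\times S^5)$, oriented by $x^5$. It has $\chi(X)=6$, and $x$ defines a map $X\to\CP^5$ of degree one.

The collapsing map $X\to Y$ pulls back the stable tangent bundle to that of $X$. It induces isomorphisms on even cohomology and, as there is no torsion, on $K$. So $E=(V+2)L-4$ is a stable almost complex structure on $X$. It satisfies
\[
c(E)=(1+x)^2\big((1+x)^2-u\big)\equiv1+u\pmod2,\qquad c_5(E)=0 .
\]
The element $y=(L-1)(L+\bar L-V)$ has $\ch y=x^3-ux+x^5/12$, so $\bar y=-y$. The elements $1,L,\bar L,y$ form a basis of $K(X)$ over $K(S^4)$, and conjugation is trivial on $K(S^4)$. Every $z\in\ker r$ satisfies $z+\bar z=0$. It is therefore an integral linear combination of
\[
L-\bar L,\qquad y,\qquad(V-2)(L-\bar L),\qquad(V-2)y .
\]
From $\log c=\sum(-1)^{j-1}(j-1)!\,\ch_j$, the total Chern classes of these elements are
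\[
1+2(x+\dots+x^5),\qquad1+2(x^3-ux+x^5),\qquad1+4ux+8ux^3,\qquad1+24ux^3 .
\]
Each has the form $1+2w$, where the top component of $(1+u)w$ is even. This property is preserved by products and inverses. Hence $c_5(E+z)\equiv c_5(E)=0$ modulo $4$ for all $z\in\ker r$. No stable almost complex structure on $X$ has top Chern number $\pm6$, and Theorem \ref{T:ST} finishes the proof.
\end{proof}

\end{document}
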